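# From Diophantine Equations to the Admissible Rules of BCK Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether an inference rule is admissible in BCK, the logic of implication without contraction. The problem is $\Pi^0_1$-complete, and remains so when the tensor and the constants are added. We first show that a single unprovability condition forces certain formulas to behave like indivisible resources, whatever is substituted for their variables. We then use these resources to express Diophantine equations as rules. It follows that the admissible rules of BCK have no recursively enumerable basis, and that the quasi-identities of a free BCK-algebra are decidable exactly when it has at most one generator.

*Key words:* admissible rules, BCK logic, affine logic, free algebras, undecidability.

## Introduction

There are two ways in which a rule of inference can belong to a logic. It is *derivable* if its conclusion can be deduced from its premises. It is *admissible* if

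> every substitution that turns the premises into theorems also turns the conclusion into a theorem.

For an algebraist, the first notion concerns all models of the logic and the second only the free ones. The second quantifies over all substitutions, so a decision procedure for theorems does not automatically decide it.

Friedman asked whether admissibility is decidable for intuitionistic logic. Rybakov showed that it is, and did the same for many transitive modal logics [Ryb97]. Jeřábek obtained a positive answer for Łukasiewicz logic, which lacks contraction [Jeř10]. Removing connectives can make the question much easier: for intuitionistic implication alone, every admissible rule is derivable [Pru72].

On the negative side, Chagrov constructed a decidable modal logic with undecidable admissibility [Cha92]. Wolter and Zakharyaschev found the same behavior in $\mathbf K$ and $\mathbf{K4}$ with the universal modality [WZ08], and Pawlowski has very recently found it in $\mathbf K$ itself [Paw26]. The last two papers prove that *unification* is undecidable, that is, the existence of a substitution that makes a given formula a theorem. They have the Boolean connectives at their disposal, together with a rich supply of variable-free formulas, which no substitution can alter.

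Our subject is a logic that has neither. BCK is given by modus ponens and the schemes

$$(B\to C)\to(A\to B)\to A\to C,\qquad (A\to B\to C)\to B\to A\to C,\qquad A\to B\to A .$$

Its theorems are the types of the closed affine $\lambda$-terms, and its models are the BCK-algebras. Provability is NP-complete. Derivability of rules is decidable [BvA02], and in fact Tower-complete (see [Tan22] for both complexity results). Unification is trivial, since substituting a theorem for every variable turns any formula into a theorem.

Much less is known about admissibility. Olson, Raftery and van Alten studied when it coincides with derivability in substructural logics [ORvA08]. The work closest to ours is that of Kowalski [Kow14], who exhibited a rule that is admissible but not derivable in BCK. Thus the decision procedure for derivability does not settle admissibility, and to our knowledge this question has remained open.

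In this paper we show that admissibility in BCK is undecidable (Theorem 2.3.1). Our rules have a single conclusion, contain implication as their only connective, and use no parameters: every variable is subject to substitution.

### Outline of the paper

Section 1 is proof theory. We construct a fixed formula $\Omega$, which will be the conclusion of all our rules, and study cut-free proofs under the sole assumption that some instance of $\Omega$ is unprovable. Section 2 is arithmetic. There we write down the premises, prove the main theorem, and draw the consequences for free algebras. Apart from cut elimination and the unsolvability of Hilbert's tenth problem, everything we need is proved in the text.

## 1. Counting resources in affine proofs

### 1.1 Why is pure implication difficult?

In a logic without contraction it is natural to represent the number $n$ by $n$ copies of a formula $x$. Addition is then juxtaposition, and multiplication amounts to repeating an exchange of resources. To ask for an unspecified number of repetitions we can use a premise of the form $R(U)\to U$, where $U$ is a variable and $R$ describes one step. A sufficiently long iterate of $R$ will satisfy it.

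The difficulty lies in the unintended substitutions. The formula substituted for $x$ may have parts that pay for later steps. The formula substituted for $U$ need not resemble an iterate of $R$. All we know is that the premises have become theorems and the conclusion has not.

We overcome this in three stages. First, we pass from the unprovability of one formula to statements of the form "no number of copies of $A$ proves $B$". Second, we protect each resource by several copies of an argument $c$. If a proof opens the resource, it contains a proof of $c$ that can be detached and used elsewhere. Third, we dispose of the unknown structure of $c$ itself by running many copies of a proof against a single copy of $c$.

### 1.2 The sequent calculus

Formulas are built from variables with $\to$, $\otimes$, $1$ and $0$. A formula is *implicational* if it uses only $\to$, which associates to the right. We write $|A|$ for the number of subformula occurrences of $A$.

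A sequent $\Gamma\Rightarrow C$ has a finite multiset $\Gamma$ of *hypotheses* and a *goal* $C$. We write $\Gamma^n$ for $n$ copies of $\Gamma$. If $\Gamma=A_1,\dots,A_k$, then $\Gamma\to C$ stands for $A_1\to\cdots\to A_k\to C$, and $|\Gamma|=\sum_i|A_i|$. The axioms are $\Gamma,p\Rightarrow p$ and $\Gamma\Rightarrow 1$ and $\Gamma,0\Rightarrow C$. The rules are

$$
\frac{\Gamma,A\Rightarrow B}{\Gamma\Rightarrow A\to B}\,({\to}\mathrm R)
\qquad
\frac{\Gamma\Rightarrow A\quad\Delta\Rightarrow B}{\Gamma,\Delta\Rightarrow A\otimes B}\,({\otimes}\mathrm R)
\qquad
\frac{\Gamma,A,B\Rightarrow C}{\Gamma,A\otimes B\Rightarrow C}\,({\otimes}\mathrm L)
$$

$$
\frac{\Gamma_1\Rightarrow A_1\quad\cdots\quad\Gamma_k\Rightarrow A_k\quad\Delta,P\Rightarrow C}{\Gamma_1,\dots,\Gamma_k,\Delta,\ A_1\to\cdots\to A_k\to P\ \Rightarrow C}\,({\to}\mathrm L)
$$

where $k\ge1$ and $P$ is not an implication. The first $k$ premises of $({\to}\mathrm L)$ are its *argument premises*, and the last is its *main premise*. We write $\Gamma\vdash C$ if the sequent is provable, and call $C$ a *theorem* if $\vdash C$.

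**1.2.1. Comparison with the usual calculus.** Weakening is admissible, since a hypothesis can be added along a branch. Our left rule consumes all arguments at once, as in a focused calculus, but the usual binary rule is admissible too. Indeed, let $\Gamma\vdash A$ and $\Delta,B\vdash C$, where $B$ is an implication. Follow $B$ upwards until it is principal or an axiom is reached, and replace it by $\Gamma,A\to B$ along the way. Where it is principal, add the premise $\Gamma\Rightarrow A$.

Hence our calculus proves the same sequents as the usual calculus for multiplicative intuitionistic affine logic. In particular, cut is admissible, provability is closed under substitution, and the implicational theorems are those of BCK [OK85, GJKO07]. We use these facts without further comment.

**Definition 1.2.2.** A *language* is a set $\mathcal L$ with $\{\to\}\subseteq\mathcal L\subseteq\{\to,\otimes,1,0\}$. A rule $A_1,\dots,A_n\,/\,B$ is *admissible for $\mathcal L$* if every substitution of $\mathcal L$-formulas that makes all $A_i$ theorems makes $B$ a theorem. When a sequent $\Gamma\Rightarrow C$ is listed as a premise of such a rule, it stands for the formula $\Gamma\to C$.

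**Observation 1.2.3.** Each formula in a proof is a subformula occurrence of the end sequent, and no rule duplicates an occurrence. Thus two sequents of a proof, neither of which lies above the other, share no occurrence.

**Lemma 1.2.4.** *Let $\Gamma$ be implicational and $\Gamma\vdash p$. Then $\Gamma$ has a submultiset $(A_1\to\cdots\to A_k\to p),\Gamma_1,\dots,\Gamma_k$ with $k\geq0$ and $\Gamma_i\vdash A_i$ for all $i$.*

*Proof.* We use induction on the proof. For an axiom take $k=0$. Otherwise the last rule is $({\to}\mathrm L)$, with a main premise $\Delta,q\Rightarrow p$ to which the induction hypothesis applies. If it selects the displayed $q$, then $q=p$ and we select the principal formula. If not, we keep its selection. Should $q$ belong to some $\Gamma_i$, we replace it by the principal formula and the hypotheses of the argument premises. ∎

### 1.3 Separating formulas

We say that $A$ *deduces* $B$ if $A^n\vdash B$ for some $n$. This relation is transitive.

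**Theorem 1.3.1.** *Suppose that $D$ is not a theorem, and that $D\vdash A$ and $D\vdash B$. Then $A\to B$ and $B\to A$ do not both deduce $D$.*

We will find a model in which $D$ is false, but so nearly true that the values above it form a chain. We use Girard's phase semantics [Gir87], with the syntactic construction of Okada and Terui [OT99]. Truncating such a model by size is akin to the proof that the variety of residuated lattices is generated by its finite simple members [KO00].

**1.3.2. The phase space.** Put $k=|D|$ and $N=k^2+1$. Let $M$ be the free commutative monoid on all formulas and one further generator $\delta$, with unit $\varepsilon$. Define

$$\Gamma\delta^n\Vdash C\quad\text{iff}\quad \Gamma\vdash C\ \text{ or }\ k(|\Gamma|+|C|)+n\ge N .$$

For $u,w\in M$ we have the following closure properties.

- If $wA\Vdash B$, then $w\Vdash A\to B$.
- If $u\Vdash A$ and $wB\Vdash C$, then $uw(A\to B)\Vdash C$.
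- If $u\Vdash A$ and $w\Vdash B$, then $uw\Vdash A\otimes B$.
- If $wAB\Vdash C$, then $w(A\otimes B)\Vdash C$.

In each case, either all assumptions hold by provability and we apply a rule, or one holds by the inequality and the conclusion inherits it.

A *basic set* is a set $[w;C]=\{u\mid uw\Vdash C\}$, and a *fact* is an intersection of basic sets. Every fact $F$ contains $\delta^N$ and satisfies $MF\subseteq F$. If $X\subseteq M$ and $F=\bigcap_i[w_i;C_i]$, then

$$X\multimap F=\{u\mid uX\subseteq F\}=\bigcap_{i,\ w\in X}[ww_i;C_i]$$

is a fact. A *valuation* $v$ sends variables to facts. We extend it by letting $v(A\to B)=v(A)\multimap v(B)$, letting $v(A\otimes B)$ be the least fact containing $v(A)v(B)$, and putting $v(1)=M$ and $v(0)=O$, the least fact. Inspection of the rules shows that $A_1,\dots,A_n\vdash C$ implies $v(A_1)\cdots v(A_n)\subseteq v(C)$.

For $0\le j\le N$ let $v_j$ be the valuation with $v_j(p)=[\delta^j;p]$.

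**Lemma 1.3.3.** *The facts that contain $\delta^k$ form a chain.*

*Proof.* If $\delta^kw\Vdash C$ and $\Gamma$ is nonempty, then $\Gamma\delta^nw\Vdash C$, either by weakening or because $k|\Gamma|\geq k$. So a fact containing $\delta^k$ contains every element that is not a power of $\delta$. Its complement is therefore $\{\delta^i\mid i<j\}$ for some $j\le k$. ∎

**Lemma 1.3.4.** *For every formula $C$ we have $C\in v_0(C)\subseteq[\varepsilon;C]$.*

*Proof.* We use induction on $C$. For variables and constants this follows from the axioms.

Let $C=A\to B$. If $u\in v_0(C)$, then $uA\in v_0(B)$, so $uA\Vdash B$ and $u\Vdash C$. Next let $u\in v_0(A)$ and $v_0(B)\subseteq[w;C']$. Then $u\Vdash A$ and $wB\Vdash C'$, so $uC\in[w;C']$. Hence $uC\in v_0(B)$, which shows $C\in v_0(C)$.

Let $C=A\otimes B$. The fact $[\varepsilon;C]$ contains $v_0(A)v_0(B)$, and hence $v_0(C)$. A basic set containing $v_0(A)v_0(B)$ contains $AB$, and hence $C$. ∎

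**Lemma 1.3.5.** *If $\{v,v'\}=\{v_j,v_{j+1}\}$, then $\delta^{|C|}v(C)\subseteq v'(C)$ for every $C$.*

*Proof.* We use induction on $C$, for both choices of $v$ at once. Variables and constants are immediate. If $u\in v(A\to B)$, then

$$\delta^{|A|+|B|}u\,v'(A)\subseteq\delta^{|B|}u\,v(A)\subseteq\delta^{|B|}v(B)\subseteq v'(B).$$

For a tensor, the fact $\{\delta^{|A|+|B|}\}\multimap v'(A\otimes B)$ contains $v(A)v(B)$, and hence $v(A\otimes B)$. ∎

*Proof of Theorem 1.3.1.* It suffices to find $v$ such that $\varepsilon\notin v(D)$ and $v(A),v(B)$ are comparable. If for instance $v(A)\subseteq v(B)$, then $\varepsilon\in v(A\to B)$, and so $A\to B$ does not deduce $D$.

The valuation $v_N$ sends all variables to $M$, and therefore all formulas into $\{O,M\}$. If $\varepsilon\notin v_N(D)$, we take $v=v_N$. Otherwise, note that $\varepsilon\notin v_0(D)$, by Lemma 1.3.4 and $k^2<N$. So there is a $j$ with $\varepsilon\notin v_j(D)$ and $\varepsilon\in v_{j+1}(D)$. Lemma 1.3.5 gives $\delta^k\in v_j(D)\subseteq v_j(A)\cap v_j(B)$. By Lemma 1.3.3 we can take $v=v_j$. ∎

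### 1.4 Keys and coins

**1.4.1. Brackets.** Fix a variable $c$. As usual, a double negation lets us package a multiset into one implicational formula:

$$\langle\Delta\rangle=(\Delta\to c)\to c .$$

Write $\Gamma\preceq\Delta$ for $\Gamma\vdash\langle\Delta\rangle$. This is equivalent to $\Delta\to c\vdash\Gamma\to c$. Hence $\preceq$ is a preorder that is compatible with multiset union. Moreover $\Gamma,\Delta\preceq\Delta$ and $\langle\Delta\rangle\preceq\Delta\preceq\langle\Delta\rangle$, and $\Gamma\vdash A$ implies $\Gamma\preceq A$. All of this remains true when a formula is substituted for $c$.

**Definition 1.4.2.** We use two abbreviations, in which $p,q,r$ are new variables at each use:

$$
\begin{aligned}
A\vee_nB&=(A^n\to r)\to(B^n\to r)\to r,\\
D^\circ&=\big((p\to D)\to q\to D\big)\vee_1\big((q\to D)\to p\to D\big).
\end{aligned}
$$

With four further variables $p_1,q_1,p_2,q_2$ we define

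$$
\begin{aligned}
D_1&=c\vee_4c, & E_1&=D_1^\circ, & a&=c^3\to p_1\to E_1, & b&=c^3\to q_1\to E_1,\\
D_2&=(a\to\langle b\rangle)\vee_4(b\to\langle a\rangle), & E_2&=D_2^\circ, & x&=c^3\to p_2\to E_2, & y&=c^3\to q_2\to E_2,
\end{aligned}
$$

and finally $\Omega=(x\to y)\vee_1(y\to x)$.

**Proposition 1.4.3.** *The formula $\Omega$ is not a theorem.*

*Proof.* We begin with two remarks on implicational sequents.

(a) Suppose that $\Gamma\vdash A\vee_nB$, where $r$ does not occur in $\Gamma,A,B$. Then $\Gamma$ has $n$ disjoint parts that all prove $A$ or all prove $B$. To see this, apply Lemma 1.2.4 to $\Gamma,A^n\to r,B^n\to r\vdash r$. It selects one of the last two hypotheses. The other becomes a theorem when we substitute a theorem for $r$.

(b) Suppose that $\Gamma,\ \Delta\to p\to D,\ q\vdash D$, where $p\ne q$ do not occur in $\Gamma,\Delta,D$. Then $\Gamma\vdash D$, as we see by substituting $D$ for $p$ and a theorem for $q$.

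Among four disjoint parts of $c^3$ one is empty, so (a) gives $c^3\nvdash D_1$. Then (a) and (b) give $c^3\nvdash E_1$, and (b) gives $a\nvdash b$ and $b\nvdash a$. Neither $a$ nor $b$ ends in the variable $c$, so Lemma 1.2.4 yields $a\nvdash\langle b\rangle$ and $b\nvdash\langle a\rangle$.

The same steps now give $c^3\nvdash D_2$, then $c^3\nvdash E_2$, and then $x\nvdash y$ and $y\nvdash x$. One more use of (a) finishes the proof. ∎

*For the rest of Section 1 we fix an arbitrary substitution under which $\Omega$ is not a theorem.* The letters $c,a,b,x,y,D_i,E_i$ denote the substituted formulas, and brackets are formed with the substituted $c$. We call a formula *tame* if $E_1$ deduces it, and *light* if $E_2$ deduces it.

**Proposition 1.4.4.**

1. *We have $x\nvdash y$ and $y\nvdash x$. In particular, neither is a theorem.*
2. *None of $a\to\langle b\rangle$, $b\to\langle a\rangle$, $a$, $b$ is light.*
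3. *Every light formula is tame, but $c$ is not tame.*

*Proof.* Under any substitution we have $A^n\vdash A\vee_nB$ and $B^n\vdash A\vee_nB$, and hence $D\vdash D^\circ$. Moreover, if $D^\circ$ deduces $D$, then $D$ is a theorem, by Theorem 1.3.1 applied to $p\to D$ and $q\to D$.

Part (1) holds because $\Omega$ is not a theorem. Since $D_2\vdash E_2\vdash x$, the formula $D_2$ is not a theorem, and so it is not light. All four formulas in (2) deduce $D_2$, which proves (2).

We have $D_1\vdash E_1\vdash a$, and $a$ deduces $D_2$ and therefore $E_2$. Hence light formulas are tame, and $D_1$ is not a theorem. Consequently $D_1$ is not tame. Neither is $c$, which deduces it. ∎

The three initial arguments $c$ of $a,b,x,y$ are their *guards*. We call these four formulas *new tokens*. Deleting one guard gives a *worn token*. The new and worn versions of $a,b$ are *keys*, and those of $x,y$ are *coins*. A *purse* is a multiset of coins. Keys are tame and coins are light, and this stays true if further guards are deleted.

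### 1.5 Unfolding a loop

We now determine what a premise of the form $R(U)\to U$ says about $U$.

**Definition 1.5.1.** Let $\{\alpha,\beta\}=\{a,b\}$, let $\Phi$ be a multiset of formulas, and let $\Pi=\pi_1,\dots,\pi_l$ be a purse of new coins. Put

$$R(Z)=\alpha\to\Phi\to\big(\beta\otimes(\pi_1\otimes(\cdots\otimes(\pi_l\otimes Z)))\big).$$

The displayed occurrences of $\beta$ and of the $\pi_i$ are the *outputs*. A *script of type $(\alpha,\Phi,\Pi)$* is an iterate $R^n(1)$ in which at most one output has been replaced by its worn version.

By weakening, a script is provable from the multiset of its outputs.

**Theorem 1.5.2.** *Let $\alpha,\beta,\Phi,\Pi$ be as above. Suppose that*

$$\Pi\preceq\Psi,\qquad c\vdash U,\qquad \alpha\to\Phi\to\langle\beta,\Psi,U\rangle\vdash U .$$

*Then $W\vdash U$ for some script $W$ of type $(\alpha,\Phi,\Pi)$.*

The proof needs a way of moving a subproof along a branch.

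**1.5.3. Threads.** Consider a proof of $\Gamma,H[Z]\Rightarrow C$. Here $Z$ is a marked occurrence that is reached from the root of $H[Z]$ by always taking the right subformula. We assume that $Z$ is a tensor factor or is not an implication, so that $({\to}\mathrm L)$ cannot skip over it.

Follow the mark upwards from the end sequent, calling the hypothesis that contains it the *carrier*. Stop as soon as the carrier is $Z$ itself, or an axiom is reached. The resulting branch is the *thread*, and it is *complete* if its last carrier is $Z$. An inference is *on the thread* if its conclusion and one of its premises belong to the thread. Its other premises are *side premises*. A token, other than the carrier, is *opened* if it is principal in an instance of $({\to}\mathrm L)$ on the thread.

**Lemma 1.5.4 (Rerouting).** *In this situation, assume that $c\vdash Z$.*

1. *If the thread is not complete, then $\Gamma,H[1]\vdash C$.*
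2. *If the thread is complete and a token is opened, then $\Gamma,H[1]\Rightarrow C$ becomes provable when one guard is deleted from that occurrence of the token.*

*Proof.* Replace the marked $Z$ by $1$ throughout the thread. All inferences on the thread remain correct. In case (1) the last sequent is still an axiom, because its carrier is a compound formula and plays no role there.

In case (2) let $\Delta,Z\Rightarrow C'$ be the original last sequent. The opened token has at least two guards, and the thread enters only one premise of its inference. So some guard is proved in a side premise $\Theta\Rightarrow c$. Delete this premise, and delete the guard from the token, here and in all sequents below. Add $\Theta$ to the hypotheses of every sequent of the thread above this inference. Again all inferences remain correct.

The last sequent has become $\Theta,\Delta,1\Rightarrow C'$. It is provable because $\Theta\vdash c\vdash Z$ and $\Delta,Z\vdash C'$. ∎

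*Proof of Theorem 1.5.2.* The assumptions give $R(U)\vdash U$. Since $R$ is monotone, $R^n(U)\vdash U$ for every $n$. Take a proof for $n=2|U|+1$, and mark the innermost $U$ of the hypothesis. If the thread is not complete, or some output is opened, Lemma 1.5.4 supplies the script. We show that one of these must happen.

Suppose not. Then every hypothesis on the thread is the carrier, an output, or a subformula occurrence of the goal $U$. Since the thread is complete, the carrier is principal in $({\to}\mathrm L)$ exactly $n$ times. This gives $n$ side premises with goal $\alpha$. By Observation 1.2.3, at most $|U|$ of them contain an occurrence from the goal $U$.

Each of the others proves $\alpha$ from coins and copies of $\beta$. It needs at least two copies of $\beta$, since otherwise $\beta\to\alpha$, and hence $\beta\to\langle\alpha\rangle$, would be light. There are only $n$ outputs $\beta$. Therefore $2(n-|U|)\le n$, contrary to the choice of $n$. ∎

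### 1.6 Prices

**Definition 1.6.1.** Let $t\in[1,2]$. Give the coin $x$ the price $1$, the coin $y$ the price $t$, and each worn coin the price $1+t$. Let $\|\Sigma\|_t$ be the total price of a purse $\Sigma$. The *cost* of a formula is

$$h_t(A)=\min\{\|\Sigma\|_t\mid\Sigma\text{ is a purse and }\Sigma\vdash A\},$$

with $\min\emptyset=\infty$. The cost of a multiset is the sum of the costs of its members.

Whether a cost is finite does not depend on $t$, and formulas of finite cost are light.

**Observation 1.6.2.** If $\Gamma\vdash A$, then $h_t(A)\le h_t(\Gamma)$. For $1\le s\le t\le2$ we have

$$h_s(A)\le h_t(A)\le\tfrac ts\,h_s(A),\tag{1}$$

since the price of each coin satisfies these inequalities. Proposition 1.4.4(1) gives $h_t(x)=1$ and $h_t(y)=t$. For the latter, note that a nonempty purse other than the single coin $x$ has price at least $t$.

The next theorem says that costs add up inside a bracket, and that scripts cannot be used to make more than a bounded profit. Put

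$$\Xi_\Phi\ =\ a,\quad a\to\Phi\to\langle b\rangle,\quad b\to\langle a\rangle .$$

The purpose of these three formulas is to absorb a key and the unused parts of two scripts.

**Theorem 1.6.3.**

1. *For every multiset $\Delta$ we have $h_t(\langle\Delta\rangle)=h_t(\Delta)$.*
2. *Let $\Phi$ have finite cost, and let $W,W'$ be scripts of types $(a,\Phi,\Pi)$ and $(b,\emptyset,\emptyset)$. Suppose that $\Sigma$ is a purse with*
$$\Sigma,a,W,W'\vdash\langle\Delta,\Xi_\Phi\rangle .$$
*Then $\Delta$ has finite cost. If moreover $\|\Pi\|_t\le h_t(\Phi)$, then $h_t(\Delta)\le\|\Sigma\|_t+2$.*

*Proof.* We begin with (2). Let $\Lambda=\Sigma,a,W,W'$, choose $m>|c|$, and put

$$K=(\Delta,\Xi_\Phi)^m\to(c\otimes1).$$

By 1.4.1 we have $\Lambda^m\preceq(\Delta,\Xi_\Phi)^m$, and so $\Lambda^m,K\vdash c$. Take a proof and mark the final $c\otimes1$ of $K$. Below, "token" refers to the tokens that are members of $\Lambda^m$ or outputs of its scripts.

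*The thread is complete and no token is opened.* All members of $\Lambda^m$ are tame, even after a guard is deleted from a token. Replacing the marked formula by $1$ makes $K$ a theorem. So either case of Lemma 1.5.4 would make $c$ tame, contrary to Proposition 1.4.4(3).

*The thread does not enter an argument premise with a tame goal.* Such a premise would still contain $K$, and its goal would be provable from $E_1^j$ for some $j$. Replacing $K$ by $E_1^j$ along the thread up to this premise would show $\Lambda^m,E_1^j\vdash c$. Again $c$ would be tame.

The formulas $a$, $b$ and the members of $\Phi$ are tame. So whenever $({\to}\mathrm L)$ is applied to a script on the thread, the thread continues into the main premise. It follows that, apart from the carrier, every hypothesis on the thread is of one of four kinds:

- a coin;
- a key;
- the *remainder* of a script, that is, the subformula on its rightmost branch that has not yet been decomposed;
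- a subformula occurrence of the goal $c$.

Let $f$ be the number of instances of $({\to}\mathrm L)$ on the thread that decompose remainders of copies of $W$. Let $f'$ be the corresponding number for $W'$. Call the argument premises of these inferences, and those of the final inference on $K$, the *bills*. The goals of the bills form the multiset

$$a^f,\ b^{f'},\ \Xi_\Phi^{\,m},\qquad\Phi^f,\ \Delta^m .$$

No two bills share a hypothesis, by Observation 1.2.3.

We count the hypotheses of bills that are not of the first kind. There are at most $m+f+f'$ keys, because each of the $f+f'$ inferences makes one further key available. There are at most $2m$ remainders, because each script leaves the thread at most once. There are at most $|c|$ occurrences from the goal. The total is at most

$$f+f'+3m+|c| .$$

On the other hand, none of the $f+f'+3m$ goals in $a^f,b^{f'},\Xi_\Phi^{\,m}$ is light. This follows from Proposition 1.4.4(2) and the lightness of the members of $\Phi$. Each of these bills must therefore use one of the hypotheses just counted. Consequently, *all but at most $|c|$ of the bills for $\Phi^f,\Delta^m$ are proved from coins alone.*

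Since $m>|c|$, every member of $\Delta$ has finite cost. Let $L$ bound the costs of the members of $\Phi$ and $\Delta$. Each copy of $W$ has at most one worn coin, which raises a price by at most $2$. Comparing the bills with the available coins, we obtain

$$f\,h_t(\Phi)+m\,h_t(\Delta)-|c|L\ \le\ m\|\Sigma\|_t+f\|\Pi\|_t+2m .$$

If $\|\Pi\|_t\le h_t(\Phi)$, this gives $h_t(\Delta)\le\|\Sigma\|_t+2+|c|L/m$. As $L$ does not depend on $m$, part (2) follows.

For (1), the inequality $\le$ holds because $\Delta\vdash\langle\Delta\rangle$. For the converse we may assume that $\Delta$ is nonempty and that $\Sigma\vdash\langle\Delta\rangle$ for a purse $\Sigma$. Repeat the argument with $\Lambda=\Sigma$ and $K=\Delta^m\to(c\otimes1)$. There are now no keys or scripts, and all but at most $|c|$ of the bills for $\Delta^m$ are proved from disjoint parts of $\Sigma^m$. Thus $\Delta$ has finite cost and $m\,h_t(\Delta)-|c|L\le m\|\Sigma\|_t$ for all $m>|c|$. Hence $h_t(\Delta)\le\|\Sigma\|_t$. ∎

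## 2. Arithmetic in admissible rules

Hilbert's tenth problem is an established source of undecidability for questions about substitutions. In Goldfarb's treatment of second-order unification [Gol81], multiplication is expressed through an auxiliary unknown whose value records an iteration. We use that idea too. However, our constraints are entailments rather than equations, and they do not determine the shape of the unknowns. We therefore read numbers off their costs.

Call a *system* a finite set of equations of the forms

$$\xi=n,\qquad\xi+\eta=\zeta,\qquad\xi\cdot\eta=\zeta ,$$

where $n$ is a positive integer and the unknowns range over the positive integers. By the theorem of Davis, Putnam, Robinson and Matiyasevich, every recursively enumerable set is Diophantine [Dav73]. Any polynomial equation can be broken into a system by naming its subterms. Hence *solvability of systems is $\Sigma^0_1$-complete*.

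We will say that a substitution is *faithful* if it does not make $\Omega$ a theorem, and that it *satisfies* some premises if it makes them theorems. The results of Section 1 apply to every faithful substitution, and we continue to omit it from the notation.

### 2.1 Conversions

The following premises express that $\Gamma$ can be turned into $\Delta$ by repeatedly exchanging $\Phi$ for $\Psi$.

**Definition 2.1.1.** For implicational multisets $\Gamma,\Delta,\Phi,\Psi$, let $\mathsf{Conv}(\Gamma\mapsto\Delta;\ \Phi\mapsto\Psi)$ be the five premises

$$
\begin{gathered}
c\Rightarrow U,\qquad a\to\Phi\to\langle b,\Psi,U\rangle\Rightarrow U,\\
c\Rightarrow V,\qquad b\to\langle a,V\rangle\Rightarrow V,\\
\Gamma^3,a,U,V\Rightarrow\langle\Delta^3,\Xi_\Phi\rangle ,
\end{gathered}
$$

where $U,V$ are new variables at each use.

**Proposition 2.1.2.** *If $\Gamma\preceq\Phi^n$ and $\Psi^n\preceq\Delta$ for some $n$, then there are implicational formulas $U,V$ for which the five premises are provable.*

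*Proof.* Put $U_0=V_0=c\to c$ and

$$U_{i+1}=a\to\Phi\to\langle b,\Psi,U_i\rangle,\qquad V_{i+1}=b\to\langle a,V_i\rangle .$$

Since $U_0$ and $V_0$ are theorems, monotonicity gives $U_{i+1}\vdash U_i$ and $V_{i+1}\vdash V_i$ for all $i$. Also, $c$ proves every bracket. So $U=U_{3n+1}$ and $V=V_{3n+1}$ satisfy the first four premises.

For the fifth, observe that $\Phi,a,U_{i+1},V_{i+1}\preceq\Psi,a,U_i,V_i$. Using this $3n$ times, we get

$$\Gamma^3,a,U,V\ \preceq\ \Phi^{3n},a,U,V\ \preceq\ \Psi^{3n},a,U_1,V_1\ \preceq\ \Delta^3,\Xi_\Phi .$$

The last step uses $U_1\vdash a\to\Phi\to\langle b\rangle$ and $V_1\vdash b\to\langle a\rangle$. ∎

**Proposition 2.1.3.** *Let a faithful substitution satisfy $\mathsf{Conv}(\Gamma\mapsto\Delta;\ \Phi\mapsto\Psi)$. Suppose that $\Gamma$ and $\Phi$ have finite cost, and that $\Pi\preceq\Psi$ for a purse $\Pi$ of new coins. Then $\Delta$ has finite cost, and*

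$$\|\Pi\|_t\le h_t(\Phi)\quad\text{implies}\quad h_t(\Delta)\le h_t(\Gamma)+\tfrac23 .$$

*Proof.* Theorem 1.5.2 gives scripts $W\vdash U$ and $W'\vdash V$ of types $(a,\Phi,\Pi)$ and $(b,\emptyset,\emptyset)$. Let $\Sigma$ be the union of cheapest purses for the members of $\Gamma^3$. Cutting into the fifth premise gives $\Sigma,a,W,W'\vdash\langle\Delta^3,\Xi_\Phi\rangle$. Now apply Theorem 1.6.3(2) and divide by $3$. ∎

### 2.2 Numerals

A number $n$ will be represented twice, by $\langle x^n\rangle$ and by $\langle y^n\rangle$. Comparing the two representations at two different prices is enough to determine their costs.

**Definition 2.2.1.** Let $\mathsf{Num}(S,T)$ consist of the premise $S\Rightarrow\langle x\rangle$ together with

$$\mathsf{Conv}(\emptyset\mapsto S;\ \emptyset\mapsto x),\qquad\mathsf{Conv}(S\mapsto T;\ x\mapsto y),\qquad\mathsf{Conv}(T\mapsto S^2;\ y\mapsto x^2).$$

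For $n\geq1$, the formulas $S=\langle x^n\rangle$ and $T=\langle y^n\rangle$ satisfy these premises, with the auxiliary formulas supplied by Proposition 2.1.2. We need the following converse.

**Proposition 2.2.2.** *If a faithful substitution satisfies $\mathsf{Num}(S,T)$, then there is an integer $n\geq1$ such that $x^n\vdash S$ and $y^n\vdash T$, and*

$$h_t(S)=n,\qquad h_t(T)=tn\qquad\text{for all }t\in[1,2].$$

*Proof.* We apply Proposition 2.1.3 three times. The first conversion shows that $S$ has finite cost. The second shows the same for $T$, and at $t=1$ it gives $h_1(T)\le h_1(S)+\frac23$. The third, at $t=2$, gives $2h_2(S)\le h_2(T)+\frac23$. These costs are integers, so the fractions can be dropped. Together with (1) we obtain

$$h_2(T)\le2h_1(T)\le2h_1(S)\le2h_2(S)\le h_2(T).$$

Hence $h_1(S)=h_2(S)=h_1(T)=n$ and $h_2(T)=2n$ for some integer $n$. Since $S\vdash\langle x\rangle$, Theorem 1.6.3(1) gives $n\geq1$. For general $t$, the inequalities (1) yield $h_t(S)=n$ and

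$$tn=\tfrac t2h_2(T)\le h_t(T)\le t\,h_1(T)=tn .$$

Take a purse for $S$ that is cheapest at $t=2$. Its price cannot drop when we pass to $t=1$, so all its coins are $x$. Thus $x^n\vdash S$. Take a purse for $T$ that is cheapest at $t=1$. Its price must double when we pass to $t=2$, so all its coins are $y$. Thus $y^n\vdash T$. ∎

### 2.3 Admissibility is undecidable

**Theorem 2.3.1.** *For every language $\mathcal L$, the set of rules admissible for $\mathcal L$ is $\Pi^0_1$-complete. This holds already for implicational rules with the fixed conclusion $\Omega$. In particular, admissibility in BCK is undecidable.*

**2.3.2. The rule of a system.** Let $\mathcal E$ be a system. For each unknown $\xi$ take new variables $S_\xi,T_\xi$. The rule $\mathsf r(\mathcal E)$ has conclusion $\Omega$ and the following premises, where $A\Leftrightarrow B$ abbreviates the two sequents $A\Rightarrow B$ and $B\Rightarrow A$.

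- For each unknown $\xi$, the premises $\mathsf{Num}(S_\xi,T_\xi)$.
- For each equation $\xi=n$, the premises $S_\xi\Leftrightarrow\langle x^n\rangle$.
- For each equation $\xi+\eta=\zeta$, the premises $S_\zeta\Leftrightarrow\langle S_\xi,S_\eta\rangle$.
- For each equation $\xi\cdot\eta=\zeta$, the premises
$$\mathsf{Conv}\big((S_\zeta,S_\eta)\mapsto T_\zeta;\ (S_\xi,x)\mapsto T_\xi\big),\qquad\mathsf{Conv}\big(T_\zeta\mapsto(S_\zeta,S_\eta);\ T_\xi\mapsto(S_\xi,x)\big).$$

The last item asks that $\zeta+\eta$ copies of $x$ be worth $\zeta$ copies of $y$ when $\xi+1$ copies of $x$ are worth $\xi$ copies of $y$. Because of the error term in Proposition 2.1.3, it enforces multiplication only approximately. Accordingly, a *weak solution* of a system is an assignment of positive integers that satisfies the equations of the first two forms, and satisfies $|\zeta-\xi\eta|<\xi$ for each equation $\xi\cdot\eta=\zeta$.

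The theorem will follow from three lemmas.

**Lemma 2.3.3.** *If $\mathcal E$ has a solution, then some faithful substitution of implicational formulas satisfies the premises of $\mathsf r(\mathcal E)$.*

*Proof.* Leave the variables of $\Omega$ unchanged. By Proposition 1.4.3 this ensures faithfulness. If $\xi$ has the value $n$, put $S_\xi=\langle x^n\rangle$ and $T_\xi=\langle y^n\rangle$. We have already dealt with $\mathsf{Num}$, and the premises for constants and sums follow from 1.4.1.

Consider a product equation in which $\xi,\eta,\zeta$ have the values $d,e,de$. Under $\preceq$, both $(S_\zeta,S_\eta)$ and $(S_\xi,x)^e$ are equivalent to $x^{(d+1)e}$. Likewise, both $T_\zeta$ and $T_\xi^{\,e}$ are equivalent to $y^{de}$. So Proposition 2.1.2 applies to both conversions. The auxiliary variables of different conversions are distinct, and can be substituted independently. ∎

**Lemma 2.3.4.** *If some faithful substitution satisfies the premises of $\mathsf r(\mathcal E)$, then $\mathcal E$ has a weak solution.*

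*Proof.* Assign to each unknown the integer given by Proposition 2.2.2. Interderivable formulas have the same cost, so the constant and sum equations hold by Theorem 1.6.3(1).

Consider an equation $\xi\cdot\eta=\zeta$ whose unknowns have the values $d,e,f$. Put $t=(d+1)/d$, which lies in $[1,2]$. Proposition 2.2.2 gives $y^d\preceq T_\xi$ and $x^{d+1}\preceq(S_\xi,x)$, and also

$$\|y^d\|_t=h_t(S_\xi,x)=d+1=h_t(T_\xi)=\|x^{d+1}\|_t .$$

Hence Proposition 2.1.3 applies to both conversions at this $t$. It yields

$$tf\le f+e+\tfrac23\qquad\text{and}\qquad f+e\le tf+\tfrac23 .$$

Since $tf=f+f/d$, we have $|f/d-e|\le\frac23$, and therefore $|f-de|<d$. ∎

**Lemma 2.3.5.** *From a system $\mathcal E$ one can compute a system $\mathcal E'$ such that every solution of $\mathcal E$ extends to a solution of $\mathcal E'$, and every weak solution of $\mathcal E'$ restricts to a solution of $\mathcal E$.*

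*Proof.* Replace each equation $\xi\cdot\eta=\zeta$ by

$$\nu=2\zeta+\eta+1,\qquad\xi\cdot\nu=\mu,\qquad\eta\cdot\mu=\lambda,\qquad\zeta\cdot\nu=\lambda ,$$

where $\nu,\mu,\lambda$ are new unknowns. The first equation is expressed by sums, a constant and further new unknowns. Solutions clearly extend. In a weak solution we have

$$
\begin{aligned}
\nu\,|\zeta-\xi\eta|&\le|\zeta\nu-\lambda|+|\lambda-\eta\mu|+\eta\,|\mu-\xi\nu|\\
&<\zeta+\eta+\xi\eta\\
&\le(\nu-1)+|\zeta-\xi\eta| .
\end{aligned}
$$

As $\nu>1$, it follows that $|\zeta-\xi\eta|<1$, that is, $\zeta=\xi\eta$. ∎

*Proof of Theorem 2.3.1.* Provability is decidable, since backward proof search terminates. By enumerating substitutions we can therefore enumerate the inadmissible rules. By the three lemmas, $\mathcal E$ is solvable if and only if $\mathsf r(\mathcal E')$ is not admissible for $\mathcal L$. Solvability is $\Sigma_1^0$-complete, and the theorem follows. ∎

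A *basis* is a set of admissible rules whose addition to the logic makes every admissible rule derivable.

**Corollary 2.3.6.** *The admissible rules of BCK have no recursively enumerable basis.*

*Proof.* Such a basis would make the $\Pi_1^0$-complete set of admissible rules recursively enumerable. ∎

### 2.4 The free BCK-algebras

The free BCK-algebra $\mathbf F_\kappa$ consists of the implicational formulas in $\kappa$ variables modulo interderivability, with the class of theorems as the constant $1$. For $\kappa=0$ it has only this constant. To a rule $A_1,\dots,A_n\,/\,B$ corresponds the quasi-identity "if $A_1=\cdots=A_n=1$, then $B=1$". It holds in $\mathbf F_\omega$ exactly when the rule is admissible. We can say precisely how many generators undecidability requires.

**Theorem 2.4.1.** *The set of quasi-identities true in $\mathbf F_\kappa$ is decidable if $\kappa\le1$, and $\Pi^0_1$-complete if $\kappa\geq2$.*

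For this we encode many variables by two. Encodings of this kind are familiar from Kanovich's work on linear logic [Kan94]. We give one that is correct in the presence of weakening.

**Lemma 2.4.2.** *Every implicational formula that is not a theorem has an implicational instance in two variables that is not a theorem.*

*Proof.* Let its variables be $s_1,\dots,s_n$. Take variables $z,w$, and put $G_l=z^l\to w$ and $i'=2n+1-i$. Define

$$\tau(s_i)=G_i\to G_{i'}\to z .$$

All formulas $\tau B$ end in $z$. By Lemma 1.2.4, no $G_l$ is provable from formulas that end in $z$.

We first claim that $\tau\Delta,G_l\vdash G_m$ implies $l\le m$. Apply Lemma 1.2.4 to $\tau\Delta,z^m,G_l\vdash w$. It gives $l$ disjoint parts of $\tau\Delta,z^m$, each proving $z$. In such a part the same lemma cannot select a formula $\tau B$, whose last argument would be unprovable. So each part contains a copy of $z$, and the claim follows.

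Now we show that $\tau\Gamma\vdash\tau A$ implies $\Gamma\vdash A$, by induction on $|\Gamma|+|A|$. We may assume $A=s_i$, so that $\tau\Gamma,G_i,G_{i'}\vdash z$. Lemma 1.2.4 selects some $\tau(A_1\to\cdots\to A_k\to s_j)$, with disjoint parts proving $\tau A_1,\dots,\tau A_k,G_j,G_{j'}$.

Each of the last two parts must contain one of $G_i,G_{i'}$, and hence contains exactly one. Since $i+i'=j+j'$, the claim gives $\{i,i'\}=\{j,j'\}$, and so $i=j$. The other parts lie in $\tau\Gamma$. The induction hypothesis applies to them, and $({\to}\mathrm L)$ gives $\Gamma\vdash s_i$. ∎

*Proof of Theorem 2.4.1.* For a single variable $p$, the classes of $p$ and $p\to p$ are closed under implication. So $\mathbf F_0$ and $\mathbf F_1$ are finite.

Let $\kappa\geq2$. The failure of a quasi-identity is witnessed by finitely many formulas and can be checked effectively, so the problem is in $\Pi^0_1$. If $\mathcal E$ is unsolvable, the quasi-identity of $\mathsf r(\mathcal E')$ holds in every free BCK-algebra. If $\mathcal E$ is solvable, take the substitution of Lemma 2.3.3 for $\mathcal E'$, and compose it with a substitution into two variables under which $\Omega$ remains unprovable. The premises remain theorems, so the quasi-identity fails in $\mathbf F_\kappa$. ∎

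## 3. Conclusion

The three basic decision problems for BCK are now sharply separated. Provability is NP-complete, derivability of rules is Tower-complete, and admissibility is undecidable. Adding contraction makes the last two problems coincide [Pru72]. Without it, implication can count, and one unprovable formula is enough to make the count reliable under every substitution.

Our argument leaves several questions unanswered.

- **Removing weakening.** Is admissibility decidable for BCI? Our loops rely on one formula $c$ proving every bracket, however long. This uses weakening, so a linear version would need a different form of Theorem 1.5.2.
- **Classical negation.** With an involutive negation, sequents have several goals. Threads still make sense, but Sections 1.3 to 1.6 would have to be reworked.
- **One generator with the tensor.** The proof of Theorem 2.4.1 gives undecidability for two generators in each of our languages. When $\otimes$ is present, the free algebra on one generator is already infinite, and we have not determined whether its quasi-identities are decidable.
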